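\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sv}{\mathsf v}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Shape of fractional Fisher-KPP free boundaries]{Propagation rates and asymptotic shape of the fractional Fisher-KPP free boundary in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
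\maketitle

\begin{abstract}
We study the equation $u_t+d(-\Delta)^su=f(u)$, $0<s<1$, on a moving range $\Omega(t)\subset\R^N$, $N\ge2$, whose boundary advances in proportion to the flux of the jumps that cross it. For $N=1$ this is the model of Chen, Du and Ni. Assuming neither symmetry nor convexity, we prove that there is a unique global solution, and we find the propagation rates with their exact constants. Our main result is that the shape of a spreading range undergoes a transition at $s=1/2$. If $s\le1/2$ and $(f(u)/u)'$ is bounded above by a negative constant, then $\Omega(t)$ approaches a ball in the Hausdorff distance, without any rescaling. The distance is at most
\[
\begin{cases}
t^{-\frac{1-2s}{2s}\cdot\frac{N-2+2s}{N+2-2s}+o(1)}&\mbox{ if } s\in(0,1/2),\\[1mm]
(\ln t)^{-\frac{N-1}{N+1}+o(1)}&\mbox{ if } s=1/2,
\end{cases}
\]
and these exponents are optimal. If $s>1/2$, then $\partial\Omega(t)$ stays in a spherical shell of bounded width, but for suitable data this width exceeds any prescribed number for all time.

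\bigskip
\noindent\textbf{Keywords}: Fractional Laplacian, free boundary, propagation rates, asymptotic symmetry.

\medskip
\noindent\textbf{AMS Subject Classification}: 35B40, 35R11, 35R35
\end{abstract}

\section{Introduction}

We are interested in the size and the shape, for large time, of the range $\Omega(t)\subset\R^N$, $N\ge2$, in the free boundary problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu+d(-\Delta)^su=f(u),& t>0,\ x\in\Omega(t),\\
u(t,x)=0,& t>0,\ x\notin\Omega(t),\\
V_\nu=H[u](t,z,\nu),& t>0,\ z\in\partial\Omega(t),\\
\Omega(0)=\Omega_0,\quad u(0,\cdot)=u_0.
\end{cases}
\end{equation}
Here $s\in(0,1)$, $d,\mu>0$, $\nu$ is the outer normal, $V_\nu$ is the normal velocity, and
\begin{equation}\label{H}
H[u](t,z,p):=\int_{\R^N}u(t,x)\Phi(z-x,p)\,dx,\qquad
\Phi(y,p):=\frac{\mu}{2s}\,\frac{(y\cdot p)_+}{|y|^{N+2s}}.
\end{equation}
The following two conditions are always in force.
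\begin{description}
\item[(f1)] $f\in C^1([0,\infty))$, $f(0)=f(1)=0$, $f'(0)>0>f'(1)$, and $f(u)/u$ is non-increasing.
\item[(I)] $\Omega_0$ is a bounded Lipschitz open set, $u_0\in C(\R^N)\cap C^{2s+\alpha}_{\rm loc}(\Omega_0)$ for some $\alpha>0$, $u_0=0$ outside $\Omega_0$, and for some $C_0$,
\[
0<u_0\le C_0\dist(\cdot,\Omega_0^c)^s,\qquad (-\Delta)^su_0\le C_0u_0\qquad\mbox{in }\Omega_0.
\]
\end{description}
Any nonnegative $u_0\in C^2(\R^N)$ that is positive exactly on $\Omega_0$ is allowed, since $(-\Delta)^su_0$ is then continuous and negative on $\partial\Omega_0$. For the convergence to a ball we also need
\begin{description}
\item[(f2)] $\sup_{0<u<1}(f(u)/u)'<0$.
\end{description}
This holds for $f(u)=u(1-u)$.

The third line of \eqref{P} says that the boundary moves at $\mu$ times the outward flux. To see this, let individuals jump from $x$ to $y$ at the rate $u(t,x)|x-y|^{-N-2s}$, and write $x=z-r\theta$, $y=z+r'\theta$ with $\theta\in\bS:=\bS^{N-1}$. The segments $[x,y]$ cross a unit of area at $z$, towards the side of $\nu$, at the rate
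\[
\int_\bS(\theta\cdot\nu)_+\int_0^\infty\!\!\int_0^\infty\frac{u(t,z-r\theta)}{(r+r')^{1+2s}}\,dr'\,dr\,d\theta=\frac1\mu H[u](t,z,\nu).
\]
When $\Omega(t)$ is convex, these are exactly the jumps that leave it, and so
\[
\int_{\partial\Omega(t)}H[u]\,dS=\mu\int_{\Omega(t)}\int_{\Omega(t)^c}\frac{u(t,x)}{|x-y|^{N+2s}}\,dy\,dx .
\]
Thus \eqref{P} is the problem of Chen, Du and Ni \cite{CDN1,CDN2} when $N=1$, and for radial solutions its boundary law is that of Du and Ni \cite{DNr}.

These models descend from the local model of \cite{DL} and from the model of \cite{CDLL} with an integrable kernel, whose rates were found in \cite{DLZ,DN-MA,DN25}. For the fractional Laplacian and $N=1$, well-posedness was proved in \cite{CDN1}. It was then shown in \cite{CDN2} that a spreading range grows like $t^{1/(2s)}$, $t\ln t$ or $t$, according as $s<1/2$, $s=1/2$ or $s>1/2$. In higher dimensions the closest work is \cite{DNr}. It treats radial solutions for bounded integrable kernels, and it asks what happens for the kernel of the fractional Laplacian. We have found no published treatment of non-radial ranges for these nonlocal models, and \eqref{H} is the law that we propose for them. The fractional Stefan problem of \cite{dTEV} is a different model, in which the mass that leaves the range is stored where it lands.

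The question of shape has no counterpart in one dimension. For classical diffusion, the reflection argument of Jones \cite{J} confines level sets to spherical shells of bounded width, and the same holds for the local free boundary model \cite{DMW}. However, level sets need not converge to spheres \cite{Y,Rou,R}. For the fractional Cauchy problem the level sets move exponentially fast \cite{CR}, and Roquejoffre and Tarfulea \cite{RT} proved that they become spherical after division by their radius. We show that for \eqref{P} roundness holds with no rescaling, and that it holds precisely when the propagation accelerates.

Solutions are understood in the sense of Definition \ref{def}, which requires no smoothness of $\partial\Omega(t)$. We say that \emph{spreading happens} if $\bigcup_t\Omega(t)=\R^N$ and $u(t,\cdot)\to1$ locally uniformly. We prove three theorems.

\begin{theorem}\label{T1}
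Problem \eqref{P} has a unique solution, defined for all $t>0$, and ordered initial data give ordered solutions. Spreading happens if the principal Dirichlet eigenvalue of $(-\Delta)^s$ in $\Omega_0$ is less than $f'(0)/d$.
\end{theorem}

For $q>0$ put
\[
\sigma_N(q):=\int_\bS(\theta_1)_+^q\,d\theta=\pi^{\frac{N-1}2}\,\frac{\Gamma(\frac{q+1}2)}{\Gamma(\frac{N+q}2)}.
\]

\begin{theorem}\label{T2}
There is a radial solution $(U,B_{\rho(t)})$, with $\rho\in C^1$, such that every spreading solution satisfies, for some $T>0$ and all large $t$,
\begin{equation}\label{sand}
B_{\rho(t-T)}\subset\Omega(t)\subset B_{\rho(t+T)},\qquad U(t-T,\cdot)\le u(t,\cdot)\le U(t+T,\cdot).
\end{equation}
Moreover, $U\to1$ uniformly in $B_{(1-\eps)\rho(t)}$ for each $\eps\in(0,1)$, and the following hold.
\begin{itemize}
\item[(i)] For $s\in(0,\frac12)$,
$\displaystyle\lim_{t\to\infty}\frac{\rho(t)}{t^{1/(2s)}}=\Big(\frac{2^{1-2s}\mu\,\sigma_N(2-2s)}{1-2s}\Big)^{1/(2s)}$.
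\item[(ii)] For $s=\frac12$, $\displaystyle\lim_{t\to\infty}\frac{\rho(t)}{t\ln t}=\mu\,\sigma_N(1)$.
\item[(iii)] For $s\in(\frac12,1)$, $\displaystyle\lim_{t\to\infty}\frac{\rho(t)}t=c_0$, the semi-wave speed of \cite{CDN2} with $\mu$ replaced by $\mu\,\sigma_N(2s)$.
\end{itemize}
\end{theorem}

To measure the lack of roundness of a set we use
\[
\gap(\Omega):=\inf\{\delta>0:\ B_R(x)\subset\Omega\subset B_{R+\delta}(x)\mbox{ for some }x\mbox{ and }R\}.
\]

\begin{theorem}\label{T3}
Let $\kappa:=\dfrac{N-2+2s}{N+2-2s}$.
\begin{itemize}
\item[(i)] Suppose that $s\in(0,\frac12]$, {\bf (f2)} holds and spreading happens. Then there exist $x_*\in\R^N$ and $t_*\in\R$ such that, for every $\kappa'<\kappa$ and all large $t$,
\[
B_{\rho(t+t_*)-\eps(t)}(x_*)\subset\Omega(t)\subset B_{\rho(t+t_*)+\eps(t)}(x_*),\qquad \eps(t):=\rho'(t)^{-\kappa'}.
\]
Moreover, $u(t,x)-U(t+t_*,x-x_*)\to0$ uniformly in $\R^N$.
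\item[(ii)] For the same $s$ and $f$, and every $\kappa'>\kappa$, there is a spreading solution with $\limsup_{t\to\infty}\rho'(t)^{\kappa'}\gap(\Omega(t))=\infty$.
\item[(iii)] Suppose that $s\in(\frac12,1)$. Then $\gap(\Omega(t))$ is bounded for every spreading solution. For every $M>0$ there is a spreading solution with $\gap(\Omega(t))\ge M$ for all $t$.
\end{itemize}
\end{theorem}

In (i) and (ii), $\rho'(t)$ is of order $t^{(1-2s)/(2s)}$ if $s<1/2$ and of order $\ln t$ if $s=1/2$. So \eqref{sand} alone leaves an unbounded error, which Theorem \ref{T3} replaces by one that tends to zero. The reason for the transition is that distant parts of the front act on each other with strength $\rho(t)^{-2s}$, and $\int^\infty\rho^{-2s}dt$ diverges exactly when $s\le1/2$. We do not study the regularity of the free boundary, or the solutions that fail to spread.

Several of our tools are adapted from elsewhere. The approximation by cylinders and the use of a smooth profile as a lower solution follow \cite{CDN1,CDN2}. The definition of solutions through distance functions is in the spirit of \cite{So,Ca}, and comparison by strict separation is familiar from \cite{Ki}. The example in Theorem \ref{T3}(iii) uses two distant bumps, an idea from \cite{R}. The proof of Theorem \ref{T3}(i) is an improvement of flatness argument (compare \cite{Sa}), in which densities are compared through a variant of Thompson's metric \cite{Th}.

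Section 2 proves Theorem \ref{T1} and \eqref{sand}. Section 3 treats the case $s>1/2$. For $s\le1/2$, the rates are obtained in Section 4 and the shape in Section 5.

\section{Well-posedness and the radial solution}

We write $\Lambda:=d(-\Delta)^s$. For $\zeta>0$, $H_\zeta$ is defined like $H$, with $|y|$ in the denominator of $\Phi$ replaced by $\max\{|y|,\zeta\}$. Thus $H=\sup_\zeta H_\zeta$ on nonnegative functions.

\subsection{The density on a given range}

A family $\Omega=(\Omega(t))_{t\ge0}$ of open sets is \emph{expanding} if $\Omega(t)=\bigcup_{t'<t}\Omega(t')$ for all $t>0$. Then $D:=\{(t,x):t>0,\ x\in\Omega(t)\}$ is open. A \emph{staircase} is a finite union of cylinders $(t_i,t_{i+1}]\times O_i$, where $0=t_0<t_1<\cdots$ and the $O_i\Subset\Omega(t_i)$ are smooth and increasing.

Let $u_0\ge0$ be bounded, lower semicontinuous and zero outside $\Omega(0)$. We solve $w_t+\Lambda w=f(w)$ successively on these cylinders, with zero exterior values, starting from a function in $C_c(O_0)$ between $0$ and $u_0$. Such a $w$ is continuous, and is a classical solution in each cylinder. The \emph{density} $\cS[\Omega,u_0]$ is the supremum of all these staircase solutions. It is the limit of an increasing sequence of them.

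Below, upper and lower solutions are understood to be ordered with $u_0$ at $t=0$. They need only have left derivatives in time, and a lower solution need only satisfy its inequality where it is positive.

\begin{lemma}\label{dens}
Let $u=\cS[\Omega,u_0]$ with $u_0\not\equiv0$.
\begin{itemize}
\item[(a)] The function $u$ is bounded, lower semicontinuous, and a positive distributional solution in $D$. The map $\cS$ is nondecreasing in both arguments, and commutes with increasing limits and with restarting at a later time. Also $\cS[\Omega,\lambda u_0]\le\lambda u$ for $\lambda\ge1$. Finally, $u$ lies below every nonnegative lower semicontinuous upper solution, and above every bounded continuous lower solution that vanishes outside $\Omega(t)$ for each $t$.
\end{itemize}
Suppose in addition that $(\Omega(0),u_0)$ satisfies {\bf (I)} and that each $\Omega(t)$ is bounded.
\begin{itemize}
\item[(b)] For some $C_1$, $e^{C_1t}u$ is nondecreasing in $t$. Moreover, $u$ is a classical solution in $D$, $t\mapsto u(t,\cdot)$ is locally Lipschitz into $L^1(\R^N)$, and each $H_\zeta[u]$ is continuous.
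\item[(c)] If $B_r(y)\cap\Omega(t)=\emptyset$, then $u(t,x)\le C_r\dist(x,B_r(y))^s$, with $C_r$ independent of $t$, $y$ and the sets $\Omega(t')$, $t'>0$. Hence, after enlarging $C_r$,
\begin{equation}\label{near}
H[u](t,z,p)\le H_\zeta[u](t,z,p)+C_r\zeta^{1-s}\quad\mbox{for }z\in\partial B_r(y),\ |p|=1.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) On staircases these properties follow from the maximum principle and from $f(\lambda u)\le\lambda f(u)$ for $\lambda\ge1$. They pass to the supremum, since a staircase for an increasing union is a staircase for one of its terms. If $\underline w$ is a lower solution and $B$ is large, then so is $(\underline w-\eps e^{Bt}(1+|x|^2)^{s/2})_+$. On a bounded time interval this function is supported in a staircase. Now let $\eps\to0$.

(b) By {\bf (I)}, $e^{-C_1t}u_0$ is a lower solution for large $C_1$. So $u(h,\cdot)\ge e^{-C_1h}u_0$, and (a) gives $u(t+h,\cdot)\ge e^{-C_1h}u(t,\cdot)$. Comparison with the linear equation in $\R^N$ gives $\int u(t+h,\cdot)\le e^{f'(0)h}\int u(t,\cdot)$. These two inequalities yield the Lipschitz bound, and hence the continuity of $H_\zeta[u]$.

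By \cite[Theorems 1.1 and 1.3]{FR}, a bounded weak solution of $w_t+\Lambda w=g$ is locally H\"older continuous if $g$ is bounded. It is locally $C^{1+\alpha/(2s)}$ in $t$ and $C^{2s+\alpha}$ in $x$, for small $\alpha$, if $g$ is H\"older continuous and $w$ is so globally in $x$. We apply this to a cut-off of $u$. The discarded part of $u$ contributes to $g$ a term that is smooth in $x$ and Lipschitz in $t$.

(c) After a translation and a scaling, take $B_r(y)=B_1$. The function $\varphi:=|x|^{-N}(|x|^2-1)_+^s$ is the Kelvin transform of $(1-|x|^2)^s_+$, so $(-\Delta)^s\varphi=c|x|^{-N-2s}$ for $|x|>1$, with $c>0$ (see \cite{RS}). For large $A$, the function $A\varphi+\|u\|_\infty\one_{\{|x|>3\}}$ is an upper solution in $1<|x|<2$. It exceeds $u_0$, and it exceeds $u$ for $|x|\ge2$. This gives the bound on $u$, and \eqref{near} follows by integration.
\end{proof}

\begin{definition}\label{def}
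A \emph{solution} of \eqref{P} is a pair $(u,\Omega)$, where $\Omega$ is an expanding family of bounded sets with $\Omega(0)=\Omega_0$, $\overline{\Omega(t)}$ is continuous in the Hausdorff distance, $u=\cS[\Omega,u_0]$, and the following hold for all $t>0$.
\begin{description}
\item[(H1)] If $y\notin\overline{\Omega(t)}$ and $z$ is a point of $\overline{\Omega(t)}$ nearest to $y$, then
\[
\limsup_{h\downarrow0}\frac{\dist(y,\Omega(t-h))-\dist(y,\Omega(t))}h\le H[u]\Big(t,z,\frac{y-z}{|y-z|}\Big).
\]
\item[(H2)] If $y\in\Omega(t)$ and $z$ is a point of $\Omega(t)^c$ nearest to $y$, then
\[
\liminf_{h\downarrow0}\frac{\dist(y,\Omega(t)^c)-\dist(y,\Omega(t-h)^c)}h\ge H[u]\Big(t,z,\frac{z-y}{|z-y|}\Big).
\]
\end{description}
\end{definition}

For a smoothly moving boundary these two conditions together say that $V_\nu=H[u]$.

\subsection{The comparison principle}

\begin{lemma}\label{expand}
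Let $(u,\Omega)$ be a solution. Then $\overline{\Omega_0}\subset\Omega(t)$ for all $t>0$. If $u\ge c>0$ on a fixed ball for all large $t$, then spreading happens.
\end{lemma}

\begin{proof}
Let $E\subset\Omega(t_1)$ be compact and convex, and suppose that it contains a ball $B$ on which $u\ge c$ during $[t_1,t_2]$. The function $\delta(t):=\dist(E,\Omega(t)^c)$ is nondecreasing. If it is attained by $y\in E$ and $z\notin\Omega(t)$, then $B$ lies behind the hyperplane through $y$ orthogonal to $z-y$. So by {\bf (H2)}, the lower left derivative of $\delta$ is at least some $c_R>0$ as long as $\delta\le R$. Here $c_R$ depends only on $R$, $c$, $B$ and a bound for the diameter of $E$. Hence
\begin{equation}\label{grow}
\delta(t)\ge\min\{R,\ c_R(t-t_1)\}\quad\mbox{for }t\in[t_1,t_2].
\end{equation}

Each $z_0\in\partial\Omega_0$ is the vertex of a cone in $\Omega_0$ over some ball $B\Subset\Omega_0$. Let $E$ be the convex hull of $\overline B$ and a point of the axis, and let this point tend to $z_0$. Then \eqref{grow} gives $z_0\in\Omega(t)$ for $t>0$.

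Under the second hypothesis, \eqref{grow} gives $\bigcup_t\Omega(t)=\R^N$. Let $\Psi\in C^2(\R^N)$ take values in $[0,1]$, be positive exactly on $B_1$, and equal $1$ on $B_{1/2}$. Then $\Lambda\Psi\le C\Psi$ in $B_1$. Once $\overline{B_R}\subset\Omega(t)$, the function $k(t)\Psi(x/R)$ is a lower solution if $k'=f(k)-CR^{-2s}k$ and $k$ is initially small. Letting $t\to\infty$ and then $R\to\infty$, we get $\liminf u\ge1$ locally uniformly. Comparison with $k'=f(k)$ gives $\limsup u\le1$.
\end{proof}

\begin{lemma}\label{comp}
Let $(u,\Omega)$ and $(v,\Omega')$ be solutions and $t_1,t_2\ge0$. Suppose that $u(t_1,\cdot)\le v(t_2,\cdot)$ and that $\overline{\Omega(t_1)}\subset\Omega'(t_2+m)$ for all $m>0$. Then $\Omega(t_1+t)\subset\Omega'(t_2+t)$ and $u(t_1+t,\cdot)\le v(t_2+t,\cdot)$ for all $t>0$.
\end{lemma}

\begin{proof}
Shift time so that $t_1=t_2=0$, and let $C_1$ be the constant of Lemma \ref{dens}(b) for $v$. Fix $T>0$, and set $B:=2C_1+2$ and $m(t):=m_0e^{Bt}$ with $m_0>0$ small. For $m\in[m_0,m(T)]$, $v(m,\cdot)$ is continuous and positive near $\overline{\Omega(0)}$, and $u(0,\cdot)\le e^{C_1m}v(m,\cdot)$. So for small $\eps>0$,
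\begin{equation}\label{init}
u(0,\cdot-a)\le(1+Bm)\,v(m,\cdot)\quad\mbox{for }|a|\le\eps,\ m\in[m_0,m(T)].
\end{equation}
Put $\delta(t):=\dist(\Omega(t),\Omega'(t+m(t))^c)$. We may assume that $\delta(0)>\eps$, and we claim that $\delta(t)>\eps e^{-t}$ on $[0,T]$.

The function $\delta$ is lower semicontinuous and left-continuous. So if the claim fails, there is a first time $t$ with $\delta(t)=\eps e^{-t}$. This distance is attained by some $z_1\in\overline{\Omega(t)}$ and $z_2\notin\Omega'(t+m)$, where $m:=m(t)$. Let $a:=z_2-z_1$ and $\nu:=a/|a|$. Since $m(\cdot)$ increases, $\Omega(t')+a\subset\Omega'(t'+m)$ for all $t'\le t$. By \eqref{init} and Lemma \ref{dens}(a), $u(t,\cdot-a)\le(1+Bm)v(t+m,\cdot)$. Hence
\[
H[u](t,z_1,\nu)\le(1+m'(t))\,H[v](t+m,z_2,\nu),
\]
and the left side is finite by \eqref{near}.

Let $y:=(z_1+z_2)/2$. Then
\[
\delta(t')\le\dist(y,\Omega(t'))+\dist(y,\Omega'(t'+m(t'))^c),
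\]
with equality at $t'=t$. By {\bf (H1)} and {\bf (H2)}, $\limsup_{h\downarrow0}[\delta(t-h)-\delta(t)]/h\le0$. But this quotient exceeds $\eps e^{-t}$, by the choice of $t$. The claim follows.

Letting $m_0\to0$, we get $\Omega(t')\subset\Omega'(t)$ whenever $t'<t$. So $\Omega(t)\subset\Omega'(t)$, and then $u\le v$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Uniqueness and comparison follow from Lemmas \ref{expand} and \ref{comp}. Under the eigenvalue condition, a small multiple of the principal eigenfunction is a stationary lower solution below $u(1,\cdot)$, so Lemma \ref{expand} gives spreading. It remains to prove existence.

\smallskip
{\bf Step 1:} We construct $\Omega$ as a reachable set.

Let $w$ be a density as in Lemma \ref{dens}(b). A piecewise affine path $X:[0,t]\to\R^N$ with $X(0)\in\Omega_0$ is \emph{$w$-admissible} if, on each closed affine piece, either $X'=0$ or
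\[
X'\cdot p<H[w](t',X(t'),p)\quad\mbox{for all $t'$ in the piece and all }p\in\bS.
\]
Let $\mathcal R[w](t)$ be the set of the endpoints $X(t)$. Since $H[w]$ is lower semicontinuous, small translates of admissible paths are admissible. So $\mathcal R[w]$ is an expanding family. Define
\[
\Omega^0(t):=\Omega_0,\qquad u^n:=\cS[\Omega^n,u_0],\qquad\Omega^{n+1}:=\mathcal R[u^n].
\]
Suppose that $\Omega^n(t)\subset B_{R(t)}$, where $R(t):=R_0(1+t)^{1/s}$. By \eqref{near}, $H[u^n]\le CR^{1-s}<R'$ on $\partial B_{R(t)}$ if $R_0$ is large, so no admissible path reaches this sphere. By induction the inclusion holds for all $n$.

The sequences $\Omega^n$ and $u^n$ increase. Let $\Omega$ and $u$ be their limits. Then $u=\cS[\Omega,u_0]$ and
\begin{equation}\label{poly}
\Omega(t)\subset B_{R_0(1+t)^{1/s}}.
\end{equation}
Since $H[u^n]\uparrow H[u]$, compactness shows that a $u$-admissible path is $u^n$-admissible for large $n$. Thus $\Omega=\mathcal R[u]$.

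\smallskip
{\bf Step 2:} We check {\bf (H2)}.

Let $\nu:=(z-y)/|z-y|$ and $c<H[u](t,z,\nu)$. Choose $\zeta$ with $c<H_\zeta[u](t,z,\nu)$. The function $p\mapsto H_\zeta[u](t,z,p)$ is convex and homogeneous of degree one, and its values at $p$ and $-p$ have positive sum for $p\ne0$. So it is the support function of a convex body with interior points. Pick an interior point $\xi$ with $\xi\cdot\nu>c$. The velocity $\xi$ is admissible near $(t,z)$, and $z\notin\Omega(t)$. Therefore $z-h\xi\notin\Omega(t-h)$ for small $h$, and
\[
\dist(y,\Omega(t-h)^c)\le|z-y|-h\,\xi\cdot\nu+O(h^2).
\]

\smallskip
{\bf Step 3:} We check the continuity and {\bf (H1)}.

Let $\delta(t')=\delta(t_1)-c(t'-t_1)\ge r>0$ on $[t_1,t_2]$, with $c>0$ and $B_{\delta(t_1)}(y)\cap\Omega(t_1)=\emptyset$. Suppose that, for $t'\in[t_1,t_2]$,
\begin{equation}\label{bar}
H_\zeta[u]\Big(t',z',\frac{y-z'}{|y-z'|}\Big)+C_r\zeta^{1-s}\le c\quad\mbox{whenever }z'\in\Omega(t')\cap\partial B_{\delta(t')}(y).
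\end{equation}
We claim that $\Omega(t')$ does not meet $B_{\delta(t')}(y)$ for $t'\in[t_1,t_2]$. This is true of $\Omega^0$. If it is true of $\Omega^n$, then \eqref{near} and \eqref{bar} show that a $u^n$-admissible path on the sphere $\partial B_{\delta(t')}(y)$ approaches $y$ at a speed less than $c$. So it cannot enter the ball, and the claim is true of $\Omega^{n+1}$. The claim follows by induction.

With $\zeta=1$, \eqref{bar} holds for a constant $c$ depending only on $r$ and on a bound for $t_2$. This gives the right-continuity of $\overline{\Omega(t)}$. Left-continuity holds for every bounded expanding family.

To prove {\bf (H1)} we may replace $y$ by $(y+z)/2$, so that $z$ is the only nearest point. Let $\nu:=(y-z)/|y-z|$, $r:=|y-z|/2$ and $c:=H[u](t,z,\nu)+2C_r\zeta^{1-s}$. Take $t_2=t$, $t_1=t-h$ and $\delta(t_1)=\dist(y,\Omega(t_1))$. As $h\to0$, the points $z'$ in \eqref{bar} tend to $z$. So \eqref{bar} holds for small $h$, by the continuity of $H_\zeta[u]$. The claim gives $\dist(y,\Omega(t))\ge\dist(y,\Omega(t-h))-ch$, and we let $\zeta\to0$. \qed

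\subsection{The radial solution}

Let $\chi(y):=y^{10}/[y^{10}+(1-y)^{10}]$ on $[0,1]$, extended by $0$ to the left and by $1$ to the right. Then $\chi\in C^2(\R)$ and $0\le\chi'\le C[\chi(1-\chi)]^{9/10}$.

\begin{lemma}\label{layer}
There are constants $C_*$ and $\ell_*$ with the following property. Put $k_\ell:=1-C_*\ell^{-2s}$. If $r(t)$ and $\ell(t)$ are continuous and left-differentiable, and
\[
\ell_*\le\ell\le r/4,\qquad0\le\ell'\le r'\le2\ell^{4/(4+s)},
\]
then $k_\ell\ge1/2$, and $w:=k_\ell\,\chi((r-|x|)/\ell)$ satisfies $w_t+\Lambda w\le f(w)$ for $|x|<r$.
\end{lemma}

\begin{proof}
Write $\chi$ also for $\chi((r-|x|)/\ell)$. Its second derivatives in $x$ are $O(\ell^{-2})$, and it equals $1$ on a ball of radius $\ell$ within distance $3\ell$ of any point of $B_r$. Splitting the integral that defines $\Lambda\chi$ at distance $\delta\ell$, with $\delta$ small, we get
\[
\ell^{2s}\Lambda\chi\le C\delta^{2-2s}+C\delta^{-2s}\chi-2c\le C'\chi-c\quad\mbox{in }B_r .
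\]
By {\bf (f1)}, $f(w)\ge c'k_\ell[\chi(1-\chi)+C_*\ell^{-2s}\chi]$. Take $C_*:=C'/c'$. Since $10s/(4+s)>2s$, Young's inequality gives
\[
w_t/k_\ell\le2\ell^{-s/(4+s)}\chi'+o(\ell^{-2s})\le c'\chi(1-\chi)+o(\ell^{-2s})\quad\mbox{as }\ell\to\infty.
\]
The three estimates together prove the lemma.
\end{proof}

Let $U$ be the solution with initial range $B_{4\ell_*}$ and datum $U_0:=k_{\ell_*}\chi(4-|x|/\ell_*)$. As $U_0$ is a stationary lower solution, $U$ is nondecreasing in $t$, and it spreads by Lemma \ref{expand}. Also $U<1$. Its range is rotation invariant by uniqueness, and connected by construction. So it is a ball $B_{\rho(t)}$. By {\bf (H1)} and {\bf (H2)}, $\rho$ has the left derivative
\begin{equation}\label{rho'}
\rho'(t)=H[U](t,\rho(t)\theta,\theta),\qquad\theta\in\bS.
\end{equation}
The right side is continuous by \eqref{near}, so $\rho\in C^1$.

\begin{lemma}
Every spreading solution satisfies \eqref{sand}.
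\end{lemma}

\begin{proof}
Let $R(t)$ be the radius in \eqref{poly}. We have $\Lambda\one_{B_{R(t)}}\ge c(1+t)^{-2}$ in $B_{R(t)}$. So $u\le M(t)$, where $M'=f(M)-c(1+t)^{-2}M$ and $M(0)=1+\|u_0\|_\infty$. While $M\ge1$ we have $(M-1)'\le-c'(M-1)-c(1+t)^{-2}$. Hence $M(t_1)<1$ for some $t_1$.

Since both solutions spread, $u(t_1,\cdot)\le U(t_2,\cdot)$ and $U_0\le u(t_2,\cdot)$ for large $t_2$, with compact inclusion of the ranges. Now apply Lemma \ref{comp} and the monotonicity of $U$.
\end{proof}

\section{Spreading speed and shape for $s\in(\frac12,1)$}

We use the following result of Chen, Du and Ni.

\begin{proposition}[{\cite[Theorem 1.2]{CDN2}}]\label{semi}
Let $s\in(\frac12,1)$. For every $c\ge0$, the one-dimensional problem
\begin{equation}\label{sw}
\Lambda w-cw'=f(w)\ \mbox{ in }(-\infty,0),\quad w=0\ \mbox{ in }[0,\infty),\quad0\le w\le1,\quad w(-\infty)=1
\end{equation}
has a unique solution $w_c$. It is strictly decreasing in $(-\infty,0]$, and it decreases as $c$ increases. For every $\tilde\mu>0$ there is a unique $c_0>0$ with $c_0=\frac{\tilde\mu}{2s}\int_{-\infty}^0w_{c_0}(y)|y|^{-2s}dy$.
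\end{proposition}

We take $\tilde\mu=\mu\sigma_N(2s)$. On functions of $x_1$ alone, $\Lambda$ acts as in one dimension, and polar coordinates give
\begin{equation}\label{plane}
H[w(x_1)](0,e_1)=\frac{\tilde\mu}{2s}\int_{-\infty}^0w(y)|y|^{-2s}dy .
\end{equation}

\begin{lemma}\label{up}
For every $c>c_0$ there is $C$ such that $\rho(t_1+t)\le\rho(t_1)+ct+C$ for all $t_1,t\ge0$.
\end{lemma}

\begin{proof}
Choose $\lambda\in(1,c/c_0)$ and $C>0$ with $\lambda w_{c_0}(-C)\ge1$. As long as the inequality holds, $\lambda w_{c_0}(x_1-\rho(t_1)-C-ct)$ is an upper solution for $U(t_1+t,x)$. At a first time of equality, \eqref{rho'} and \eqref{plane} would give $c\le\rho'\le\lambda c_0$, which is false.
\end{proof}

\begin{lemma}\label{low}
For every $c\in(0,c_0)$, $U(t,\cdot)\to1$ uniformly in $B_{ct}$.
\end{lemma}

\begin{proof}
Fix a large $\ell$. Let $v$ be the density on the prescribed range $B_{4\ell+ct}$ with datum $k_\ell\chi(4-|x|/\ell)$. By Lemma \ref{layer}, $v\ge k_\ell$ in $B_{3\ell+ct}$. We claim that
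\begin{equation}\label{claim}
\liminf_{t\to\infty}H[v](t,(4\ell+ct)e_1,e_1)\ge c_0.
\end{equation}

Let $v_R(t',x)$ be the density on the range $B_{R+ct'}(-Re_1)$ with datum $k_\ell w_c(x_1+\ell)\one_{B_{R-\ell}(-Re_1)}$. For $R=4\ell+ct$ we have $v(t+t',x+Re_1)\ge v_R(t',x)$. As $R\to\infty$, $v_R$ increases to the density on the half-spaces $\{x_1<ct'\}$ with datum $k_\ell w_c(x_1+\ell)$. This density has the form $\phi(t',x_1-ct')$, with $\phi$ non-increasing in its second variable.

In the moving frame, $k_\ell w_c(\cdot+\ell)$ is a stationary lower solution and $w_c$ is a stationary upper solution. So $\phi$ increases in $t'$ to a stationary solution that lies between them. Its limit at $-\infty$ is a positive zero of $f$. It therefore solves \eqref{sw}, and equals $w_c\ge w_{c_0}$. Letting $R\to\infty$ and then $t'\to\infty$, we obtain \eqref{claim} from \eqref{plane} and monotone convergence.

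Choose $t_1$ such that the flux in \eqref{claim} exceeds $c$ for $t\ge t_1$. Then choose $t_2$ with $U(t_2,\cdot)\ge v(t_1,\cdot)$ and $\rho(t_2)>4\ell+ct_1$. At a first time with $\rho(t_2+t)=4\ell+c(t_1+t)$, we would have $c\ge\rho'=H[U]\ge H[v]>c$. So there is no such time, and $U(t_2+t,\cdot)\ge k_\ell$ in $B_{3\ell+c(t_1+t)}$ for all $t\ge0$. Since $c<c_0$ and $\ell$ are arbitrary, the lemma follows.
\end{proof}

These two lemmas complete the proof of Theorem \ref{T2} for $s>1/2$.

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
The first assertion follows from \eqref{sand} and Lemma \ref{up}.

For the second, take $u_0:=U_0(\cdot-Re_1)+U_0(\cdot+Re_1)$ with $R$ large. By comparison, $\Omega(t)\supset B_{\rho(t)}(\pm Re_1)$. So spreading happens, and the width of $\Omega(t)$ in the direction $e_1$ is at least $2\rho(t)+2R$.

Choose $c<c_0<c'$ with $\sqrt2c'/c<3/2$, and put $T:=(\sqrt2R+5\ell_*)/c$. Then $\overline{\Omega_0}\subset B_{cT}(\pm Re_2)$. By Lemma \ref{low}, $u_0\le U(T,\cdot\mp Re_2)$ if $R$ is large. Hence $\Omega(t)$ lies in both balls $B_{\rho(t+T)}(\pm Re_2)$. By Lemma \ref{up}, its width in the direction $e_2$ is at most
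\[
2\rho(t+T)-2R\le2\rho(t)+R+C,
\]
with $C$ independent of $R$ and $t$. Two widths of a set differ by at most twice its gap, so $2\gap(\Omega(t))\ge R-C$.
\end{proof}

\section{Rates of acceleration for $s\in(0,\frac12]$}

From now on $s\le1/2$. Set
\[
\beta:=\frac{2^{1-2s}\mu}{2s}\sigma_N(2-2s),\qquad
V(r):=\begin{cases}\dfrac{\beta}{1-2s}\,r^{1-2s}&\mbox{ if }s<1/2,\\[2mm] \beta\ln r&\mbox{ if }s=1/2,\end{cases}
\]
so that $V'(r)=\beta r^{-2s}$. Put
\[
b(t):=V(\rho(t)),\qquad\ell(t):=b(t)^{1+s/4}.
\]
Then $b=o(\ell)$ and $\ell=o(\rho)$ as $t\to\infty$.

\begin{lemma}\label{acc}
We have $\rho'(t)/b(t)\to1$ as $t\to\infty$, and $U(t,\cdot)\ge k_{\ell(t)}$ in $B_{\rho(t)-\ell(t)}$ for all large $t$.
\end{lemma}

\begin{proof}
In polar coordinates centred at $z=\rho e_1$, \eqref{rho'} reads
\begin{equation}\label{polar}
\rho'=\frac\mu{2s}\int_{\{\theta_1>0\}}\theta_1\int_0^{2\rho\theta_1}U(t,z-r\theta)\,r^{-2s}\,dr\,d\theta .
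\end{equation}
Since $U(t,z-r\theta)\le\min\{1,Cr^s\}$, this gives $\rho'\le V(\rho)+C$.

Fix a large $r_1$, and then a time $t_1$ at which $\rho>r_1$ and $U\ge k_{V(r_1)^{1+s/4}}$ in $B_{r_1}$. Let $\tilde r'=2V(\tilde r)$ with $\tilde r(t_1)=r_1$, and put $r:=\min\{\tilde r,\rho\}$. Then $r$ and $V(r)^{1+s/4}$ satisfy the hypotheses of Lemma \ref{layer}, and the resulting lower solution lies below $U$. The upper bound on $\rho'$ shows that $r=\rho$ for all large $t$. This proves the second assertion.

For fixed $\theta$ with $\theta_1>0$ and large $t$, the point $z-r\theta$ lies in $B_{\rho-\ell}$ when $2\ell/\theta_1\le r\le2\rho\theta_1-2\ell/\theta_1$. Recall that $\ell=o(\rho)$, and note that $\ln\ell=o(\ln\rho)$ if $s=1/2$. Fatou's lemma in \eqref{polar} now gives $\liminf\rho'/b\ge1$.
\end{proof}

Integrating $\rho'=(1+o(1))V(\rho)$, we obtain (i) and (ii) of Theorem \ref{T2}, whose proof is now complete.

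\section{Convergence to a ball for $s\in(0,\frac12]$}

In this section we assume {\bf (f2)}, and a \emph{density} is a translate, in space and time, of a function as in Lemma \ref{dens}(b). Constants may depend on its initial datum. We first show that a density lags only negligibly behind a slowly moving range. We then surround $\Omega(t)$, from inside and from outside, by families of moving balls whose centres follow a linear equation on $\bS$.

\subsection{Densities in moving balls}

Fix a large time $t$, and write $\rho$, $b$, $\ell$ for the values at that time. Put
\[
I:=[t-2t^{3/4},t],\qquad\zeta:=\rho^{-8}.
\]
By Section 4, $\rho'=(1+o(1))b$ on $I$, $\ln\rho\le Cb^{2s}$, and $\ell^s\le Ct^{1/2}$.

We call a density $v$ \emph{saturated} if, at every time $t'\in I$, $v<1$, $v\ge k_{\ell/2}$ in $B_{\rho(t')-2\ell}$, and the range of $v$ lies in $B_{\rho(t')+\ell}$. By Lemma \ref{acc} and $b=o(\ell)$, a density lying between $U(\cdot-C,\cdot-a)$ and $U(\cdot+C,\cdot-a)$, with $|a|\le Cb$, is saturated when $t$ is large.

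Fix $K_0\ge1$ so large that $|f'-f'(1)|\le|f'(1)|/20$ wherever $K_0(1-v)^{3/4}\le2$. For $v\in[0,1]$, $\eta\ge0$ and a small $\vartheta>0$, define
\[
G(v):=\min\{\vartheta+v,\ K_0(1-v)^{3/4}\},\qquad F_\eta(v):=\min\{1,\ v+\eta G(v)\}.
\]
Both functions are concave. As $F_\eta(1)=1$, $F_\eta$ is nondecreasing. Since $G'\le1$, we have
\begin{equation}\label{tri}
F_\delta\circ F_\eta\le F_{\delta+\eta+\delta\eta},\qquad F_{1/\vartheta}\equiv1 .
\end{equation}

\begin{lemma}\label{contr}
There are $c_1,c_2>0$ such that the following holds with $\vartheta:=c_1\ell^{-2s}$ and $\omega:=c_2\ell^{-s}$. Let $v$ be saturated, let $w<1$ be a density, and let $[t_1,t_2]\subset I$. Suppose that $w\le\eta_0\vartheta$ outside the range of $v$ during $[t_1,t_2]$, and that $w\le F_{\eta_1}(v)$ at time $t_1$. Then at every time $t'\in[t_1,t_2]$,
\[
w\le F_{\eta(t')}(v),\qquad\eta(t'):=\max\{\eta_0,\ \eta_1e^{-\omega(t'-t_1)}\}.
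\]
\end{lemma}

\begin{proof}
We may replace $w$ by a staircase solution and add a small positive constant to $\eta$. The left derivative of $\eta$ is then still at least $-\omega\eta$. The function $v$ is lower semicontinuous, and it is left-continuous in time by Lemma \ref{dens}(b). So if the conclusion fails, there is a first contact point $(t',x)$, with $t'>t_1$. It lies in the ranges of both $w$ and $v$, and $w=v+\eta G(v)<1$ there.

Let $G'$ be the derivative at $v=v(t',x)$ of a branch of $G$ that is active at this value. By concavity,
\[
Q(y):=G(v)+G'\,[v(t',y)-v]-G(v(t',y))\ge0 .
\]
Put $\Gamma:=d\,c_{N,s}\int Q(y)|x-y|^{-N-2s}dy$, where $c_{N,s}$ is the constant in the definition of $(-\Delta)^s$. At the contact point,
\[
w_t\ge(1+\eta G')v_t-\omega\eta G,\qquad\Lambda w\ge(1+\eta G')\Lambda v+\eta\Gamma .
\]
The equations for $w$ and $v$ then give
\begin{equation}\label{contact}
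P:=(1+\eta G')f(v)-f(w)+\eta\Gamma\le\omega\eta G .
\end{equation}

\underline{Region 1:} $G=\vartheta+v$. Then $v$ is bounded away from $1$, so $x\notin B_{\rho(t')-2\ell}$. On this ball $Q\ge1/2$, and the ball is within distance $3\ell$ of $x$. Hence $\Gamma\ge c\ell^{-2s}$. Since $w=(1+\eta)v+\eta\vartheta<1$, {\bf (f2)} gives
\[
(1+\eta)f(v)-f(w)\ge c\eta v^2-C\eta\vartheta .
\]
For small $c_1$ we obtain $P\ge c\eta(v^2+\ell^{-2s})\ge c\eta\ell^{-s}G$.

\underline{Region 2:} $G=K_0(1-v)^{3/4}$. By the choice of $K_0$,
\[
f(v)-f(w)\ge\tfrac{19}{20}|f'(1)|\,\eta G,\qquad G'f(v)=-\tfrac34G\,\frac{f(v)}{1-v}\ge-\tfrac{63}{80}|f'(1)|\,G .
\]
So $P\ge c\eta G$.

In both regions \eqref{contact} is false if $c_2$ is small.
\end{proof}

The next lemma shows that a density is very small near a fast front.

\begin{lemma}\label{slope}
Let $w<1$ be a density, $\theta\in\bS$ and $p\in\R$. Suppose that for $0\le h\le1$ the range of $w$ at time $t'-h$ lies in $\{x\cdot\theta<p-bh/2\}$. Then, for $\zeta\le\delta\le1$,
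\[
w(t',x)\le Cb^{-1-2s}\delta\quad\mbox{whenever }x\cdot\theta\ge p-\delta .
\]
\end{lemma}

\begin{proof}
Let $\lambda:=\eps_0b$ and $\alpha:=1-Kb^{-2s}$, with $\eps_0\le1/4$ and $K$ to be chosen. At time $t'-h$ put
\[
y:=\frac{p-bh/4-x\cdot\theta}\lambda,\qquad\bar y:=\min\{y_+,1\},\qquad W:=\bar y^2+\lambda^{-2s}\bar y^\alpha .
\]
On the range of $w$ we have $y>0$, and $y\ge1$ when $h=1$. Where $y\ge1$ we have $W\ge1$. So $w\le W$, provided that $W$ is an upper solution where $0<y<1$.

There, the second difference of $\bar y^2$ with step $r$ is at most $2\min\{r^2,1\}$. That of $\bar y^\alpha$ is nonpositive for $r\le y$, and at most $\min\{2r^\alpha,1\}$ for $r>y$. Since $s\le1/2$, it follows that
\[
-\Lambda W\le C\lambda^{-2s}\Big(1+\frac{\lambda^{-2s}y^{\alpha-1}}{1-\alpha}\Big)\le C\Big(1+\frac1{K\eps_0}\Big)\lambda^{-2s}y^{\alpha-1}.
\]
Also,
\[
W_t=\frac{2y+\alpha\lambda^{-2s}y^{\alpha-1}}{4\eps_0},\qquad f(W)\le f'(0)\,(y+\lambda^{-2s}y^{\alpha-1}).
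\]
So $W_t+\Lambda W\ge f(W)$ if $K$ is large and $\eps_0$ is small.

Finally $(\delta/\lambda)^\alpha\le C\delta/\lambda$, because $(1-\alpha)\ln(\lambda/\zeta)\le CKb^{-2s}\ln\rho\le C$.
\end{proof}

\begin{lemma}\label{move}
Let $v$ be saturated and $|m|\le C$. Let $a:[t-t^{3/4},t]\to\R^N$ satisfy $|a|\le Cb$ and have Lipschitz constant at most $\sv$, where $\rho^{-2}\le\sv\le Cb\rho^{-2s}$. Put $B(t'):=B_{\rho(t'+m)}(a(t'))$ and $W:=U(t+m,\cdot-a(t))$. Suppose that one of the following holds for all $t'\in[t-t^{3/4},t]$.
\begin{itemize}
\item[(a)] The range of $v$ contains $B(t')$. In this case put $\cE:=(W-v(t,\cdot))_+$.
\item[(b)] The range of $v$ lies in $B(t')$. In this case put $\cE:=(v(t,\cdot)-W)_+$.
\end{itemize}
Then, uniformly as $t\to\infty$,
\[
\ell\,\|\cE\|_\infty=o(\sv\rho^{2s}),\qquad H[\cE](z,p)=o(\sv)\quad\mbox{for }z\in\partial B(t),\ p\in\bS.
\]
\end{lemma}

\begin{proof}
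Let $\eta_*:=C\zeta b^{-1-2s}/\vartheta$, where $C$ is the constant of Lemma \ref{slope}. Divide $[t-t^{3/4}+1,t]$ by points $t_j$ into equal steps of length $\Delta\in[\zeta/(2\sv),\zeta/\sv]$. Put $W_j(t',x):=U(t'+m,x-a(t_j))$. These densities are saturated. Since $s\le1/2$,
\begin{equation}\label{ratio}
\frac{\eta_*}{\omega\Delta}\le C\sv\,b^{-1+s+3s^2/4}\le C\sv\,b^{-1+11s/8}=o(1).
\end{equation}
Also $\omega t^{3/4}\ge ct^{1/4}$, so $e^{-\omega t^{3/4}/3}$ is smaller than any power of $1/\rho$.

\smallskip
{\bf Step 1:} We estimate $\cE$ pointwise.

The centres of $W_j$ and $W_{j+1}$ are at most $\zeta$ apart. By Lemma \ref{slope}, each of these densities is at most $\eta_*\vartheta$ outside the range of the other. Lemma \ref{contr} on $I$, with $\eta_1=1/\vartheta$, gives
\begin{equation}\label{shift}
W_{j+1}\le F_{\eta_*}(W_j),\qquad W_j\le F_{\eta_*}(W_{j+1})\qquad\mbox{during }[t-t^{3/4},t].
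\end{equation}

During $[t_j,t_{j+1}]$, the range of $W_j$ is a translate of $B(t')$ by at most $\zeta$. In case (a), Lemma \ref{slope} gives $W_j\le\eta_*\vartheta$ outside the range of $v$. In case (b), it gives $v\le\eta_*\vartheta$ outside the range of $W_j$, because the supporting planes of $B(t')$ advance at speed $(1+o(1))b$.

By Lemma \ref{contr}, \eqref{shift} and \eqref{tri}, at time $t_j$ we therefore have $W_j\le F_{\eta^j}(v)$ in case (a), and $v\le F_{\eta^j}(W_j)$ in case (b). Here $\eta^0=1/\vartheta$ and
\[
\eta^{j+1}=\eta_*+(1+\eta_*)\max\{\eta_*,\ e^{-\omega\Delta}\eta^j\}\le3\eta_*+e^{-\omega\Delta/2}\eta^j ,
\]
where we have used \eqref{ratio}. Summing, we find that the last term of this sequence is at most
\[
\eta:=C\sv\,b^{-1+11s/8}.
\]
Thus $\cE\le\eta G(v)$ in case (a), and $\cE\le\eta G(W)$ in case (b). In both cases,
\[
\cE\le\eta(\vartheta+W),\qquad\cE\le C\eta\ell^{-3s/2}\ \mbox{ in }B_{\rho-2\ell},\qquad\cE=0\ \mbox{ outside }B_{\rho+\ell}.
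\]
In particular, $\ell\|\cE\|_\infty\le C\sv\,b^{13s/8}=o(\sv\rho^{2s})$.

\smallskip
{\bf Step 2:} We estimate the flux.

By Lemma \ref{dens}(c), both $\cE(x)$ and $W(x)$ are at most $C|x-z|^s$. Split $\R^N$ into $B_\zeta(z)$, $B_1(z)\setminus B_\zeta(z)$, the rest of the shell $B_{\rho+\ell}\setminus B_{\rho-2\ell}$, and the rest of $B_{\rho-2\ell}$. The part of the shell within distance $r\ge\ell$ of $z$ has measure at most $C\ell r^{N-1}$. Hence
\begin{align*}
H[\cE](z,p)&\le C\zeta^{1-s}+C\eta\big[(1+\vartheta\ln\rho)+(\ell^{1-2s}+\ln\ell)+\ell^{-3s/2}b\big]\\
&\le C\rho^{-4}+C\eta\,b^{1-3s/2}\le C\rho^{-4}+C\sv\,b^{-s/8}=o(\sv).\qedhere
\end{align*}
\end{proof}

\subsection{The linearized problem}

For $\theta,\xi\in\bS$ define
\[
\cK(\theta,\xi):=\frac{\mu}{4s\beta}|\theta-\xi|^{2-N-2s},\qquad
\cL\psi(\theta):=\int_\bS\cK(\theta,\xi)\big[\psi(\xi)-\psi(\theta)\,\theta\cdot\xi\big]\,d\xi .
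\]
The integral converges absolutely for $\psi\in C^1(\bS)$. The kernel is chosen so that
\begin{equation}\label{PhiK}
\Phi(\rho\theta-\rho\xi,\theta)=\beta\rho^{1-N-2s}\cK(\theta,\xi).
\end{equation}
Let $\cH_n$ be the space of spherical harmonics of degree $n$.

\begin{lemma}\label{spec}
The operator $\cL$ acts on $\cH_n$ as multiplication by $\lambda_n$, where
\[
\lambda_0=1,\qquad\lambda_1=0,\qquad\lambda_2=-\kappa>\lambda_3>\lambda_4>\cdots,\qquad|\lambda_n|\le n+1.
\]
Moreover, $1-\lambda_3<\int_\bS\cK(\theta,\xi)\,d\xi\le\infty$.
\end{lemma}

\begin{proof}
Substitute $\xi=\theta-2(e\cdot\theta)e$, where $e\in\bS$ and $e\cdot\theta>0$. Then $|\theta-\xi|=2e\cdot\theta$ and $d\xi=2^{N-1}(e\cdot\theta)^{N-2}de$. So
\[
\cL1=\frac\mu{8s\beta}\int_\bS|\theta-\xi|^{4-N-2s}d\xi=\frac{2^{1-2s}\mu}{2s\beta}\sigma_N(2-2s)=1.
\]
Let $s<1/2$. By the Funk--Hecke formula (see \cite[Section 7]{FFMMM}), the kernel $\cK$ acts on $\cH_n$ as multiplication by
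\[
r_n=c\,\frac{\Gamma(n+N/2-1+s)}{\Gamma(n+N/2-s)},\qquad c>0.
\]
Thus $\lambda_n=r_n-r_1$ and $r_0-r_1=1$. It follows that
\[
\lambda_n-\lambda_{n+1}=\prod_{j=0}^{n-1}\frac{j+N/2-1+s}{j+N/2+1-s}\in(0,1],\qquad1-\lambda_3=r_0-r_3<r_0=\int_\bS\cK\,d\xi .
\]
The product formula extends to $s=1/2$ by dominated convergence. In that case $\int_\bS\cK\,d\xi=\infty$.
\end{proof}

Fix $\kappa_1$ with $\kappa<\kappa_1<\min\{1,-\lambda_3\}$. Fix also a smooth kernel $\cK_1$, depending only on $\theta\cdot\xi$ and vanishing near $\xi=\theta$, with
\[
0\le\cK_1<\cK,\qquad\int_\bS\cK_1(\theta,\xi)\,d\xi=1+\kappa_1 .
\]
We use the same symbol for the corresponding integral operator.

\subsection{Improvement of roundness}

For a function $h$ on $\bS$, write $\|h\|:=\sup|h|$ and
\[
[h]:=\{x:\ x\cdot\theta<h(\theta)\mbox{ for all }\theta\in\bS\}.
\]
We say that $\Omega$ is of \emph{type} $(m,x,Y,\gamma)$ at time $t_0$, where $Y\in\cH_2$ and $\gamma\ge0$, if
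\[
[\rho(t+m)+Y-\gamma]\subset\Omega(t)-x\subset[\rho(t+m)+Y+\gamma]\quad\mbox{for }t\in[t_0-t_0^{3/4},t_0].
\]

\begin{proposition}\label{imp}
There is $C_2=C_2(N,s)\ge1$ such that the following holds for all $A,T\ge1$ and all $t_0$ that are large in terms of $A$ and $T$.

Let $u=\cS[\Omega,u_0]$ be a density that satisfies \eqref{sand} for $t\ge t_0/2$. Suppose that $\overline{\Omega(t)}$ is continuous and that {\bf (H1)} and {\bf (H2)} hold for $t>t_0$. Let $\Omega$ be of type $(m_0,x_0,Y_0,\gamma_0)$ at time $t_0$, where
\[
|m_0|\le T,\qquad|x_0|\le Tb(t_0),\qquad\frac1{b(t_0)}\le\eps:=\|Y_0\|+\gamma_0\le Tb(t_0).
\]
Define $t_1$ by $\beta\int_{t_0}^{t_1}\rho^{-2s}dt=A$. Then $\Omega$ is of some type $(m_1,x_1,Y_1,\gamma_1)$ at time $t_1$, with
\begin{gather}
\gamma_1=C_2e^{-\kappa_1A}\eps,\qquad\|Y_1-e^{-\kappa A}Y_0\|\le C_2e^{-\kappa A}\gamma_0+\gamma_1,\label{it1}\\
b(t_0)|m_1-m_0|+|x_1-x_0|\le C_A\eps.\label{it2}
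\end{gather}
For $t\in[t_0,t_1]$, $\Omega(t)$ lies between the two balls $B_{\rho(t+m_0)\pm C_A\eps}(x_0)$. The constant $C_A$ does not depend on $T$ or $t_0$.
\end{proposition}

\begin{proof}
We translate space so that $x_0=0$. The density $u$ is still saturated at all times $t\ge t_0$. Below, $o(\cdot)$ refers to $t_0\to\infty$ with $A$ and $T$ fixed, uniformly for $t\in[t_0-t_0^{3/4},t_1]$ and in the angles.

Introduce the slow time $\tau(t):=\beta\int_{t_0}^t\rho^{-2s}$ for $t\ge t_0$, and put $\tau:=0$ for $t\le t_0$. By Lemma \ref{acc}, $(\ln b)'=(1+o(1))\beta\rho^{-2s}$. Hence
\begin{equation}\label{btau}
b(t)=(e^\tau+o(1))\,b(t_0).
\end{equation}

\smallskip
{\bf Step 1:} We construct the barriers.

Let $M$ be a large constant, to be chosen in terms of $A$, and let $m:=M\eps/b(t_0)$. Put
\[
\rho^\pm(t):=\rho(t+m_0\pm m),\qquad U^\pm(t,x):=U(t+m_0\pm m,x).
\]
By \eqref{btau},
\begin{equation}\label{rpm}
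\rho^\pm(t)=\rho(t+m_0)\pm M\eps e^\tau+o(\eps).
\end{equation}
We record the position of the front by the radial integrals
\[
Z(t,\xi):=\int_\cJ u(t,r\xi)\,dr,\qquad Z^\pm(t):=\int_\cJ U^\pm(t,r\xi)\,dr,
\]
where $\cJ:=[\rho(t)-3\ell(t),\rho(t)+3\ell(t)]$. By Lemma \ref{dens}(b), they are continuous in $t$ with values in $L^1(\bS)$.

Set $\delta:=e^{-\kappa_1A}$ and $\gamma(\tau):=\gamma_0e^{-\kappa_1\tau}+\delta\eps$. Let $\psi(\tau,\theta)$, $0\le\tau\le A$, solve
\begin{equation}\label{ode}
\psi_\tau=\cL\psi+\cK_1g,\qquad\psi(0)=Y_0,
\end{equation}
where $g$ is the point of $[-\gamma,\gamma]$ nearest to $Z-Z^--M\eps e^\tau-\psi$.

The map $\psi\mapsto g$ is Lipschitz in $L^1(\bS)$, and $\cK_1$ maps $L^1(\bS)$ into every Sobolev space on $\bS$. By Lemma \ref{spec} and Picard iteration in Duhamel's formula, \eqref{ode} has a unique solution, which is $C^1$ in $\tau$ and smooth in $\theta$. Since $|g|\le\gamma\le2\eps$, we have
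\[
\|\psi\|_{C^2(\bS)}+\|\psi_\tau\|_{C^1(\bS)}\le C_A\eps,
\]
with $C_A$ independent of $M$. Define
\[
h^\pm:=M\eps e^\tau\mp\psi-\gamma,\qquad y^\pm:=\gamma\mp g\ge0 .
\]
Using $\cL1=1$ and $\cK_11=1+\kappa_1$, we compute
\begin{equation}\label{heq}
h^\pm_\tau=\cL h^\pm+\cK_1y^\pm-\kappa_1\delta\eps .
\end{equation}

Now fix $M$ so large that $\nabla_\bS^2h^\pm+h^\pm\,{\rm Id}>0$. Then $h^\pm$ is the support function of a smooth strictly convex body $K^\pm(t)$. Its boundary point with normal $\theta$ is $a^\pm(t,\theta):=h^\pm\theta+\nabla_\bS h^\pm$. We have $|a^\pm|\le C\eps$, $|\partial_ta^\pm|\le C\eps\rho^{-2s}$, and
\begin{equation}\label{cvx}
0\le h^\pm(\xi)-a^\pm(\theta)\cdot\xi\le C\eps|\theta-\xi|^2 .
\end{equation}

We claim that, for all $t\in[t_0-t_0^{3/4},t_1]$,
\begin{equation}\label{incl}
K^-(t)+\overline{B_{\rho^-(t)}}\subset\Omega(t),\qquad\overline{\Omega(t)}+K^+(t)\subset B_{\rho^+(t)} .
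\end{equation}
For $t\le t_0$ this follows from the hypothesis and \eqref{rpm}, with a margin $\delta\eps-o(\eps)$. Suppose that it fails for the first time at some $t\in(t_0,t_1]$. Then for all $\xi\in\bS$ and $t'\in[t-t^{3/4},t]$,
\begin{equation}\label{balls}
B_{\rho^-(t')}(a^-(t',\xi))\subset\Omega(t')\subset B_{\rho^+(t')}(-a^+(t',\xi)).
\end{equation}
Lemma \ref{move} applies to each of these moving balls, with $\sv=C\eps\rho^{-2s}$. The corresponding errors satisfy
\begin{equation}\label{err}
\int_\cJ\cE(r\xi')\,dr=o(\eps)\ \mbox{ for all }\xi'\in\bS,\qquad H[\cE]=o(\eps\rho^{-2s})\ \mbox{ on the ball's boundary}.
\end{equation}
Steps 2 and 3 derive a contradiction at this time $t$.

\smallskip
{\bf Step 2:} We compare the radial integrals with $y^\pm$.

For $|a|\le C\eps$, the change of variable $r\mapsto|r\xi-a|$ has Jacobian $1+O(\eps^2/\rho^2)$, and it moves the endpoints of $\cJ$ by $-a\cdot\xi+O(\eps^2/\rho)$. Near the inner endpoint $U^\pm=1-o(1)$, and near the outer one $U^\pm=0$. Hence
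\begin{equation}\label{rad}
\int_\cJ U^\pm(t,r\xi-a)\,dr=Z^\pm+a\cdot\xi+o(\eps).
\end{equation}
Put
\[
X^-:=Z-Z^--h^-,\qquad X^+:=Z^+-h^+-Z .
\]
Since $a^\pm(\xi)\cdot\xi=h^\pm(\xi)$, \eqref{balls}, \eqref{err} and \eqref{rad} give $X^\pm\ge-o(\eps)$.

By \eqref{rpm}, during $[t-t^{3/4},t]$ the range of $U^+$ contains the translate of the range of $U^-$ by a fixed vector of length $2M\eps e^\tau-o(\eps)$. Lemma \ref{move} with $v=U^+$, together with \eqref{rad}, gives $Z^+-Z^-\ge2M\eps e^\tau-o(\eps)$. That is, $X^++X^-\ge2\gamma-o(\eps)$.

By definition, $y^-$ is the point of $[0,2\gamma]$ nearest to $X^-$, and $y^+=2\gamma-y^-$. The inequalities just proved therefore imply
\begin{equation}\label{Xy}
X^\pm\ge y^\pm-o(\eps).
\end{equation}

\smallskip
{\bf Step 3:} We use the free boundary condition.

Suppose that the first inclusion in \eqref{incl} fails. Then there is a point $z=a+\rho^-\theta\notin\Omega(t)$, with $\theta\in\bS$ and $a=a^-(t,\theta)$. For $y:=z-\theta$ and $t'\le t$ close to $t$,
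\[
\dist(y,\Omega(t')^c)\ge\rho^-(t')-|y-a^-(t',\theta)|,
\]
with equality at $t'=t$. So {\bf (H2)} gives $H[u](t,z,\theta)\le(\rho^-)'+\partial_th^-(\theta)$. In this case put $w:=u-U^-(t,\cdot-a)$, and drop the superscript $-$ from $h$, $X$ and $y^-$.

Suppose instead that the second inclusion fails. Then $z+a=\rho^+\theta$ for some $z\in\overline{\Omega(t)}$, $a\in K^+(t)$ and $\theta\in\bS$. As $a$ maximizes $|z+\cdot|$ on $K^+(t)$, we have $a=a^+(t,\theta)$. In the same way, {\bf (H1)} at the point $z+\theta$ gives $H[u](t,z,\theta)\ge(\rho^+)'-\partial_th^+(\theta)$. In this case put $w:=U^+(t,\cdot+a)-u$, and drop the superscript $+$.

In both cases, \eqref{rho'} and \eqref{heq} yield
\begin{equation}\label{above}
\int w(x)\Phi(z-x,\theta)\,dx\le\beta\rho^{-2s}\big[\cL h+\cK_1y-\kappa_1\delta\eps\big](\theta).
\end{equation}
Moreover, the negative part of $w$ is one of the errors $\cE$ in \eqref{err}. By \eqref{rad} and \eqref{Xy},
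\begin{equation}\label{wrad}
\begin{aligned}
\int_\cJ w(r\xi)\,dr&=X(\xi)+h(\xi)-a\cdot\xi+o(\eps)\\
&\ge y(\xi)+h(\xi)-a\cdot\xi-o(\eps).
\end{aligned}
\end{equation}

By symmetry, $\int_\bS\cK(\theta,\xi)[h(\xi)-a\cdot\xi]\,d\xi=\cL h(\theta)$. In view of \eqref{cvx}, we can choose a continuous kernel $\cK_2$, independent of $t_0$ and vanishing near $\xi=\theta$, such that $\cK_1\le\cK_2<\cK$ and
\begin{equation}\label{K2}
\int_\bS\cK_2(\theta,\xi)[h(\xi)-a\cdot\xi]\,d\xi\ge\cL h(\theta)-\tfrac12\kappa_1\delta\eps .
\end{equation}
Define
\[
\tilde\Phi(r\xi):=\beta\rho^{-2s}r^{1-N}\cK_2(\theta,\xi)\one_\cJ(r).
\]
Since $z=\rho\theta+o(\rho)$ and $r=\rho+o(\rho)$ on $\cJ$, \eqref{PhiK} shows that $0\le\tilde\Phi(x)\le\Phi(z-x,\theta)$ for large $t_0$. Using \eqref{err}, \eqref{wrad}, \eqref{K2} and $y\ge0$, we obtain
\begin{align*}
\int w(x)\Phi(z-x,\theta)\,dx&\ge\int w\tilde\Phi\,dx-H[\cE](z,\theta)\\
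&\ge\beta\rho^{-2s}\big[\cL h+\cK_1y-\tfrac12\kappa_1\delta\eps-o(\eps)\big](\theta).
\end{align*}
This contradicts \eqref{above}, and so \eqref{incl} holds.

\smallskip
{\bf Step 4:} We read off the new type.

By \eqref{incl} and \eqref{rpm}, for $t\in[t_0,t_1]$,
\begin{equation}\label{fin}
[\rho(t+m_0)+\psi-\gamma-o(\eps)]\subset\Omega(t)\subset[\rho(t+m_0)+\psi+\gamma+o(\eps)].
\end{equation}
This proves the last inclusions in the proposition. Write
\[
\psi(A,\theta)=\psi^0+x_1\cdot\theta+Y_1(\theta)+\psi^\perp(\theta),
\]
where $\psi^0$ is constant, $Y_1\in\cH_2$, and $\psi^\perp$ has only components of degree at least $3$. Then $|\psi^0|+|x_1|\le C_A\eps$.

Every Sobolev norm of $\cK_1g$ is at most $C\gamma$, with $C$ independent of $A$. Duhamel's formula, Lemma \ref{spec} and the Sobolev embedding on $\bS$ give
\begin{align*}
\|\psi^\perp\|&\le C\int_0^Ae^{\lambda_3(A-\tau)}\gamma(\tau)\,d\tau\le Ce^{-\kappa_1A}\eps,\\
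\|Y_1-e^{-\kappa A}Y_0\|&\le C\int_0^Ae^{-\kappa(A-\tau)}\gamma(\tau)\,d\tau\le Ce^{-\kappa A}\gamma_0+Ce^{-\kappa_1A}\eps .
\end{align*}
Also $\gamma(A)\le2e^{-\kappa_1A}\eps$.

Put $m_1:=m_0+\psi^0/b(t_1)$. The interval $[t_1-t_1^{3/4},t_1]$ lies in $[t_0,t_1]$. On it, $\tau=A-o(1)$ and $\rho(t+m_1)=\rho(t+m_0)+\psi^0+o(\eps)$. So \eqref{fin} shows that $\Omega$ is of type $(m_1,x_1,Y_1,\gamma_1)$ at time $t_1$, and that \eqref{it1} and \eqref{it2} hold, for a suitable $C_2$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(i) and (ii)}
\mbox{}

{\bf Step 1:} We iterate Proposition \ref{imp}.

Given $\kappa'<\kappa$, fix a positive $\kappa''\in(\kappa',\kappa)$, and take $A$ with $3C_2e^{-\kappa A}\le e^{-\kappa''A}$. Let \eqref{sand} hold with $T=T_0\ge1$. For large $t_0$, $\Omega$ is then of type $(0,0,0,2T_0b(t_0))$ at time $t_0$.

Repeated use of the proposition gives times $t_n\to\infty$ and types $(m_n,x_n,Y_n,\gamma_n)$. By \eqref{it1}, the numbers $\eps_n:=\|Y_n\|+\gamma_n$ satisfy
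\[
e^{-\kappa_1A}\eps_n\le\eps_{n+1}\le e^{-\kappa''A}\eps_n .
\]
The hypotheses of the proposition persist, with a constant $T$ independent of $t_0$ and $n$. Indeed, $\eps_nb(t_n)$ increases, by \eqref{btau} and $\kappa_1<1$. Also $|m_n|$ and $|x_n|/b(t_0)$ are at most $C_A\sum_j\eps_j/b(t_0)\le CT_0$, by \eqref{it2}.

By \eqref{it2} again, $m_n\to t_*$ and $x_n\to x_*$, with $b(t_n)|m_n-t_*|+|x_n-x_*|\le C\eps_n$. So for $t\in[t_n,t_{n+1}]$, $\Omega(t)$ lies between the balls $B_{\rho(t+t_*)\pm C\eps_n}(x_*)$. For such $t$ we have $\ln\rho'(t)=(1+o(1))An$ as $n\to\infty$, while $\eps_n\le Ce^{-\kappa''An}$. This proves the inclusions in (i). Any one positive value of $\kappa'$ determines $x_*$ and $t_*$ uniquely, so they do not depend on $\kappa'$.

\smallskip
{\bf Step 2:} We prove the convergence of the density.

By Step 1 and Lemma \ref{slope} with $\delta=1$, each of $u$ and $U(\cdot+t_*,\cdot-x_*)$ is at most $Cb^{-1-2s}$ outside the range of the other during $I$. Lemma \ref{contr}, applied in both directions, shows that at time $t$ they differ by at most $Cb^{-1-2s}/\vartheta=Cb^{-1+s^2/2}$. This tends to $0$, and (i) is proved.

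\smallskip
{\bf Step 3:} We show that the exponent is optimal.

Given $\kappa'>\kappa$, take $A$ as in Step 1, and so large that also
\[
2e^{\kappa A}<e^{\kappa'A},\qquad16C_2^2e^{-(\kappa_1-\kappa)A}\le1 .
\]
Fix $Y_0\in\cH_2$ with $\|Y_0\|=1$. Let $\phi$ be smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,1]$. For large $t_0$, prescribe the expanding convex sets
\[
\Omega(t):=[\rho(t)+\phi(t/t_0)Y_0],\qquad0\le t\le t_0,
\]
and let $u:=\cS[\Omega,U_0]$. By Lemma \ref{dens}(b) and (c), the pair $(\Omega(t_0),u(t_0,\cdot))$ satisfies {\bf (I)}. For $t>t_0$, continue $(u,\Omega)$ as the solution of \eqref{P} with these data.

Since $\rho'\to\infty$, \eqref{sand} holds with $T=1$ for $1\le t\le t_0$, and by Lemma \ref{comp} it holds for $t>t_0$ as well. In particular, spreading happens. At time $t_0$, $\Omega$ is of type $(0,0,Y_0,0)$, and the iteration of Step 1 applies.

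Suppose that $4C_2\gamma_n\le\|Y_n\|$, which is true for $n=0$. Then $\eps_n\le2\|Y_n\|$, and \eqref{it1} gives
\[
\gamma_{n+1}\le\frac{e^{-\kappa A}}{8C_2}\|Y_n\|,\qquad\|Y_{n+1}\|\ge\Big(1-\frac14-\frac18\Big)e^{-\kappa A}\|Y_n\|\ge\frac12e^{-\kappa A}\|Y_n\| .
\]
By induction, $4C_2\gamma_n\le\|Y_n\|$ and $\|Y_n\|\ge(2e^{\kappa A})^{-n}$ for all $n$.

As $Y_n$ is even, the width of $\Omega(t_n)$ in the direction $\theta$ differs from $2\rho(t_n+m_n)+2Y_n(\theta)$ by at most $2\gamma_n$. As $Y_n$ has mean zero, two of these widths differ by at least $2\|Y_n\|-4\gamma_n\ge\|Y_n\|$. Therefore
\[
\gap(\Omega(t_n))\ge\tfrac12(2e^{\kappa A})^{-n},
\]
and $\rho'(t_n)^{\kappa'}\gap(\Omega(t_n))\to\infty$. Moving the origin of time to $t_0$ does not affect this conclusion, and (ii) is proved. \qed

\end{document}
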